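# Quasi-proper morphisms are proper

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be any morphism of quasi-compact quasi-separated schemes or algebraic spaces. We prove that the derived pushforward $f_*$ preserves pseudo-coherent complexes if and only if $f$ is proper and pseudo-coherent. This is the full converse of Kiehl's finiteness theorem. It removes the noetherian, finite type and separatedness hypotheses from the theorem of Lipman and Sanders. We extend the result to algebraic stacks with quasi-finite separated diagonal. We also show that Sanders' criterion forces affine stabilizers of a noetherian stack to be finite and tame, and that in the noetherian case $R^0f_*$ and $R^1f_*$ already detect properness.

## 1. Introduction

Write $D(X)$ for the derived category of complexes with quasi-coherent cohomology, and $D_{pc}(X)$ for the subcategory of pseudo-coherent complexes. The functors $f^*$, $f_*$ and $\otimes$ are derived.

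A ring map $A\to B$ is *pseudo-coherent* (resp. *perfect*) if some surjection $A[t_1,\dots,t_n]\to B$ makes $B$ a pseudo-coherent (resp. perfect) module over the polynomial ring. These conditions are smooth-local on source and target, so they make sense for morphisms of schemes and stacks. Pseudo-coherent morphisms are locally of finite presentation. Over a noetherian base, pseudo-coherent means locally of finite type.

### Known results

Lipman and Neeman [LN] call $f$ *quasi-proper* if $f_*$ preserves pseudo-coherent complexes. Kiehl [Ki] proved that proper pseudo-coherent morphisms of schemes are quasi-proper. This was extended to algebraic spaces by Lurie [Lu, 5.6.0.2] and to stacks by Hall and Li [HL].

Sanders [Sa] proves that for a **separated, finite type** morphism of **noetherian** schemes the following are equivalent: $f$ is proper; $f$ is quasi-proper; and

$$D_{pc}(X)=\{K\in D(X) : f_*(K\otimes P)\in D_{pc}(Y)\text{ for all perfect }P\}.\tag{S}$$

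The equivalence of the first two conditions is due to Lipman [Li, 4.3.9]. The other converses that I know each retain some of these hypotheses.

- Rydh [Ry1] removes separatedness, for finite type morphisms in the noetherian setting. See also [AHL, §2].
- Hall [Ha, §3] removes finite type, for separated algebraic spaces over a noetherian or universally cohesive ring.
- Lipman and Neeman [LN, Prop. 2.5] allow any base. They show that a quasi-proper morphism is pseudo-coherent if, locally on $Y$, it admits a closed immersion into a smooth $Y$-scheme.

Results that deduce (S) from properness or quasi-properness appear in [BNP, §3], [Ha, §3], [Ro], and the sections "Characterizing pseudo-coherent complexes" of [St].

### New results

**Theorem 1.** *Let $f:X\to Y$ be any morphism of quasi-compact quasi-separated schemes or algebraic spaces. Let $G$ be a perfect generator of $D(X)$. The following are equivalent.*

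- (a) *$f$ is proper and pseudo-coherent.*
- (b) *$f_*$ preserves pseudo-coherent complexes.*
- (c) *The equality* (S) *holds.*
- (d) *The single complex $f_*G$ is pseudo-coherent.*

The new assertion is that each of (b), (c), (d) implies (a). Separatedness and finite presentation are both conclusions, and the base is arbitrary.

In this paper a *stack* is a quasi-compact algebraic stack with quasi-compact separated diagonal. It is a *QF stack* if its diagonal is quasi-finite. A QF stack need not be separated, tame, or of finite type over anything. Every quasi-compact quasi-separated algebraic space is a QF stack, and its compact objects are the perfect complexes. So Theorem 1 is a special case of the next theorem.

**Theorem 2.** *Let $f:X\to Y$ be any morphism of QF stacks, and let $G$ be a compact generator of $D(X)$. The following are equivalent.*

- (a) *$f$ is proper and pseudo-coherent.*
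- (b) *$f_*(E\otimes P)\in D_{pc}(Y)$ for all $E\in D_{pc}(X)$ and all compact $P$.*
- (c) *$D_{pc}(X)=\{K\in D(X): f_*(K\otimes P)\in D_{pc}(Y)\text{ for all compact }P\}$.*
- (d) *$f_*G$ is pseudo-coherent.*

**Corollary 3.** *In the setting of Theorem 2, $f_*G$ is perfect if and only if $f$ is proper and perfect. For schemes and algebraic spaces, this is also equivalent to each of the following: $f_*$ preserves perfect complexes; the right adjoint of $f_*$ preserves direct sums.*

Thus the *quasi-perfect* morphisms of [LN] are exactly the proper perfect morphisms. For example, a quasi-compact quasi-separated scheme over a field is proper if and only if its dg category of perfect complexes is proper. For separated schemes of finite type this is in [Or].

The next theorem shows that the conditions also control stabilizers. A QF stack is *tame* if its stabilizers are linearly reductive.

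**Theorem 4.** *Let $f:X\to Y$ be a morphism from a stack to a quasi-compact quasi-separated scheme.*

1. *Suppose $X$ is QF. Then $f_*$ preserves pseudo-coherent complexes if and only if $X$ is tame and $f$ is proper and pseudo-coherent.*
2. *Suppose $X$ and $Y$ are noetherian and $X$ has affine stabilizers, of any dimension. Then* (S) *holds if and only if $X$ is a tame QF stack and $f$ is proper.*

In the noetherian case two cohomology sheaves suffice.

**Theorem 5.** *Let $f:X\to Y$ be any morphism from a noetherian QF stack to a noetherian scheme. Then $f$ is proper if and only if $R^0f_*F$ and $R^1f_*F$ are coherent for every coherent sheaf $F$.*

For finite type morphisms, a criterion of this kind is due to Rydh [Ry1]. What is new in Theorem 5 is that finite type is a conclusion. Section 7 gives examples showing that the remaining hypotheses are needed.

### Method

A form of Chow's lemma without finiteness or separation hypotheses gives a proper surjection $Z\to X$ and a morphism $Z\to\mathbb P^N$ with affine fibres. Nakayama's lemma, applied to the top cohomology group, shows that $Z\to \mathbb P^N$ is finite. Hence $X$ is separated and universally closed.

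A graph construction then gives finite presentation and (S). It adapts an idea from [LN, Prop. 2.5], with a smooth chart of $X$ in place of a global embedding. As in [HL], we use derived pullback from a noetherian model to get around a lack of flatness. Nagata compactification is not used.

## 2. Preliminaries

For stacks, $f_*$ denotes the right adjoint of $f^*:D(Y)\to D(X)$. On bounded below complexes it is the usual derived pushforward [HR1, §1]. We use the following results. The preprints [HL] and [HLLP] are needed only for stacks that are not algebraic spaces.

**(F1) Generation** ([BV]; [HR1, Thm. A, §4]). If $X$ is QF, then $D(X)$ has a compact generator $G$. The compact objects form the thick subcategory $\operatorname{thick}(G)$. They are perfect, and they are stable under tensoring with perfect complexes.

If $u:X'\to X$ is quasi-affine, then $u^*G$ is a compact generator, because $u_*$ is conservative and preserves sums.

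A QF stack is tame if and only if $\mathcal O_X$ is compact, if and only if every perfect complex is compact ([HR1, Rem. 4.6], [HR2]).

**(F2) Base change** ([HL, Prop. 4.7]; for schemes [Li, §3.9]; for tame stacks [HR1]). Let $f:X\to Y$ be a morphism of QF stacks and let $P\in D(X)$ be compact. The functor $f_*(P\otimes-)$ commutes with flat base change and satisfies the projection formula. It carries $D^{\le0}(X)$ into $D^{\le e}(Y)$ for some $e$.

**(F3) Approximation of complexes** ([LN, Thm. 4.1]; [St, 08HP]; [HLLP, §1]). Let $X$ be QF, $E\in D_{pc}(X)$ and $m\in\mathbb Z$. There is a map $Q\to E$ with $Q$ compact and with cone in $D^{\le m}(X)$.

**(F4) Approximation of stacks** ([Ry2, Thms. B, C, D and App. B]). A QF stack $X$ admits a finite surjection from a scheme. It is also a limit $\varprojlim X_\lambda$ of QF stacks of finite type over $\mathbb Z$, with affine transition maps.

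A finite, finitely presented morphism $Z\to X$, together with a finitely presented sheaf on $Z$, descends to some $X_\lambda$. If $Z$ is a scheme, so is its model for large $\lambda$.

**(F5) Finiteness** ([Ki]; [Lu, 5.6.0.2]; [HL, Thm. 1.4]). In Theorem 2, (a) implies (b). Also, higher direct images under proper morphisms of noetherian stacks preserve coherence [Fa].

We also use that $D(X)$ is left complete [HNR, Thm. B.1], and Serre's cohomological criterion for affineness [St, 01XF].

Let $f:X\to Y$ be a morphism of QF stacks. Call $K\in D(X)$ **$f$-finite** if $f_*(K\otimes P)$ is pseudo-coherent for every compact $P$. By (F1) it suffices to test $P=G$. So condition (d) says that $\mathcal O_X$ is $f$-finite.

**Lemma 2.1.**

1. *If $\mathcal O_X$ is $f$-finite, so is every $E\in D_{pc}(X)$.*
2. *Let $V\to Y$ be flat with $V$ affine, and let $f_V:X_V\to V$ be the base change. If $K$ is $f$-finite, its pullback to $X_V$ is $f_V$-finite.*
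3. *Let $h:Z\to X$ be an affine morphism with $Z$ a scheme. Then $h_*L\in\operatorname{thick}(G\otimes h_*L)$ for every $L\in D(Z)$.*

*Proof.* (1) Let $P$ be compact and choose $Q\to E$ as in (F3). The map $f_*(Q\otimes P)\to f_*(E\otimes P)$ has pseudo-coherent source, and its cone lies in $D^{\le m+e}(Y)$. Since $m$ is arbitrary and $e$ is fixed, the target is pseudo-coherent.

(2) The diagonal of $Y$ is quasi-affine by Zariski's main theorem. So $V\to Y$ and $X_V\to X$ are quasi-affine. Hence $X_V$ is QF and $G$ pulls back to a compact generator. Now apply (F2).

(3) The object $h^*G$ is a compact generator of $D(Z)$ and $\mathcal O_Z$ is compact. So $\mathcal O_Z\in\operatorname{thick}(h^*G)$. Apply $h_*(-\otimes L)$ and the projection formula. ∎

## 3. Separatedness and universal closedness

**Lemma 3.1.** *Let $X$ be a QF stack over a ring $A$. There are a scheme $Z$ and a finite, finitely presented morphism*
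$$h=(q,g):Z\longrightarrow X\times_A\mathbb P^N_A$$
*such that $q:Z\to X$ is surjective and every fibre of $g:Z\to\mathbb P^N_A$ is affine.*

*Proof.* By (F4), choose an affine morphism $X\to X_0$, where $X_0$ is a QF stack of finite type over $\mathbb Z$. Choose also a finite surjection $W\to X_0$ from a scheme. Replace $W$ by the disjoint union of its reduced irreducible components. Then $W$ is covered by finitely many dense affine opens $U_i$. Choose immersions $\iota_i:U_i\to\mathbb P^{n_i}_{\mathbb Z}$ and put $\Pi=\prod_i\mathbb P_{\mathbb Z}^{n_i}$.

As in the usual proof of Chow's lemma, let $Z_0\subset W\times\Pi$ be the reduced closure of the graph of $(\iota_i)_i:\bigcap_i U_i\to\Pi$. The map $Z_0\to W$ is proper with dense image, so it is surjective.

Over $U_i$, the scheme $Z_0$ lies in the closed subscheme of $U_i\times\Pi$ on which the $i$-th coordinate equals $\iota_i$. That subscheme is isomorphic to $U_i\times\prod_{j\ne i}\mathbb P^{n_j}$, and its projection to $\Pi$ is an immersion. Thus $Z_0\to\Pi$ is quasi-finite.

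Embed $\Pi$ in $\mathbb P^N_{\mathbb Z}$ by the Segre embedding. Then $Z_0\to X_0\times\mathbb P^N_{\mathbb Z}$ is finite. Let $h$ be its base change along $X\to X_0$, so that $Z=X\times_{X_0}Z_0$. Then $Z$ is affine over $Z_0$, hence a scheme, and $q$ is surjective. The map $g$ factors as
$$Z\longrightarrow Z_0\times_{\mathbb Z}\operatorname{Spec}A\longrightarrow\mathbb P^N_A .$$
The first map is affine. The second is quasi-finite, so its fibres are finite schemes over fields. Hence the fibres of $g$ are affine. ∎

The morphism $q$ is proper, being a finite morphism followed by the projection $\mathbb P^N_X\to X$.

**Lemma 3.2.** *If $g$ is finite, then $X\to\operatorname{Spec}A$ is universally closed and has finite diagonal. In particular it is separated.*

*Proof.* The scheme $Z$ is proper over $A$ and surjects onto $X$. So $X$ is universally closed over $A$.

The composite $\Delta_{X/A}\circ q=(q\times q)\circ\Delta_{Z/A}$ is proper and $q$ is surjective. So $\Delta_{X/A}$ is universally closed. It is also representable, separated and quasi-finite. Hence it is finite. ∎

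The next proposition is the main step. The difficulty is that $h_*\mathcal O_Z$ need not be pseudo-coherent, so the hypothesis on $X$ does not pass directly to $Z$.

**Proposition 3.3.** *Let $X$ be a QF stack and $f:X\to\operatorname{Spec}R$ a morphism such that $\mathcal O_X$ is $f$-finite. Let $h:Z\to X$ be finite and finitely presented, with $Z$ a scheme. Suppose that the fibre of $Z$ over every maximal ideal of $R$ is affine. Then $Z$ is finite over $R$.*

*Proof.* The scheme $Z$ is quasi-compact and quasi-separated. So there is a least integer $d\ge0$ such that $H^p(Z,-)$ vanishes on quasi-coherent sheaves for all $p>d$. On quasi-coherent sheaves, $H^d(Z,-)$ is right exact and commutes with filtered colimits.

*Claim: for every finitely presented sheaf $F$ on $Z$, the $R$-module $H^d(Z,F)$ is finitely generated.*

By (F4), there is an affine morphism $\pi:X\to X_0$ to a noetherian QF stack such that $(h,F)$ is the base change of a pair $(h_0,F_0)$. Here $h_0:Z_0\to X_0$ is finite, $Z_0$ is a scheme and $F_0$ is coherent. Form the derived pullback
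$$M=\pi^*h_{0*}F_0 .$$
It is pseudo-coherent, it lies in $D^{\le0}(X)$, and $\mathcal H^0(M)=h_*F$.

Let $G_0$ be a compact generator of $D(X_0)$. Applying $\pi^*$ to Lemma 2.1(3) gives $M\in\operatorname{thick}(\pi^*G_0\otimes M)$. The object $\pi^*G_0$ is compact. By Lemma 2.1(1), $R\Gamma(X,M)$ is therefore pseudo-coherent over $R$.

Since $\pi^*$ is monoidal, $M$ is a module over the ring object $\mathcal B=\pi^*h_{0*}\mathcal O_{Z_0}$ of $D(X)$. So each $\mathcal H^j(M)$ is a quasi-coherent module over $\mathcal H^0(\mathcal B)=h_*\mathcal O_Z$. It is thus the pushforward of a quasi-coherent sheaf on $Z$, and
$$H^p(X,\mathcal H^j(M))=0\qquad\text{for all }p>d\text{ and all }j.$$
By this uniform bound and left completeness, the hypercohomology spectral sequence of $M$ converges. Its terms vanish for $p>d$ and for $j>0$. Hence
$$H^i(X,M)=0\ \text{ for } i>d,\qquad H^d(X,M)=H^d(Z,F).$$
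A pseudo-coherent complex in $D^{\le d}(R)$ has finitely generated $H^d$. This proves the claim.

Suppose $d>0$. Let $F$ be finitely presented and let $\mathfrak m\subset R$ be a maximal ideal. Apply $H^d(Z,-)$ to the exact sequence $\bigoplus_{a\in\mathfrak m}F\to F\to F/\mathfrak mF\to0$. This gives
$$H^d(Z,F)/\mathfrak mH^d(Z,F)=H^d(Z,F/\mathfrak mF).$$
The right side vanishes because the fibre over $\mathfrak m$ is affine. By the claim and Nakayama's lemma, $H^d(Z,F)=0$. Every quasi-coherent sheaf on $Z$ is a filtered colimit of finitely presented ones, so $H^d(Z,-)=0$. This contradicts the minimality of $d$.

So $d=0$, and $Z$ is affine by Serre's criterion. The claim for $F=\mathcal O_Z$ shows that $Z$ is finite over $R$. ∎

**Corollary 3.4.** *Let $X$ be a QF stack and $f:X\to\operatorname{Spec}A$ a morphism such that $\mathcal O_X$ is $f$-finite. Then $f$ is universally closed and has finite diagonal.*

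*Proof.* Take $Z$ as in Lemma 3.1. Let $V\subset\mathbb P^N_A$ be an affine open. By Lemma 2.1(2), the structure sheaf of $X\times_AV$ is $f_V$-finite. Proposition 3.3, applied to $g^{-1}(V)\to X\times_AV$, shows that $g^{-1}(V)$ is finite over $V$. So $g$ is finite, and Lemma 3.2 applies. ∎

## 4. Finite presentation and the proof of Theorem 2

**Lemma 4.1.** *Let $X$ be a stack with finite diagonal over a ring $A$, and let $u:U=\operatorname{Spec}B\to X$ be smooth. There are $b_1,\dots,b_n\in B$ such that*
$$\gamma=(u,b_1,\dots,b_n):U\longrightarrow X\times_A\mathbb A^n_A$$
*is finite and $\gamma_*\mathcal O_U$ is compact. The same holds for every finite list containing $b_1,\dots,b_n$.*

We do not assume that $B$ is of finite type over $A$.

*Proof.* Choose a smooth surjection $W=\operatorname{Spec}C\to X$. The map $W\times_XU\to W\times_AU$ is a base change of the diagonal. So $W\times_XU=\operatorname{Spec}C'$, where $C'$ is integral over the subring generated by the images of $C$ and $B$.

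The algebra $C'$ is also smooth over $C$, so it has finitely many $C$-algebra generators. Choose an equation of integral dependence for each generator. The coefficients involve only finitely many elements $b_1,\dots,b_n$ of $B$. Then $C'$ is finite over $C[t]=C[t_1,\dots,t_n]$, where $t_i\mapsto b_i$. This remains true if the list is enlarged. The map $\operatorname{Spec}C'\to\operatorname{Spec}C[t]$ is the base change of $\gamma$ to $W\times_A\mathbb A^n_A$. So $\gamma$ is finite.

The map $C[t]\to C'$ is the smooth map $C[t]\to C'[t]$ followed by the quotient by the regular sequence $(t_i-b_i)_i$. It is therefore a perfect ring map. Since it is also finite, $C'$ is a perfect $C[t]$-module [LN, Ex. 2.2(d)]. Thus $\gamma_*\mathcal O_U$ is perfect.

Let $G'$ be a compact generator on $X\times_A\mathbb A^n_A$. Then $G'\otimes\gamma_*\mathcal O_U$ is compact. By Lemma 2.1(3), so is $\gamma_*\mathcal O_U$. ∎

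**Lemma 4.2.** *In the setting of Lemma 4.1, let $f:X\to\operatorname{Spec}A$ be the structure map and let $K$ be $f$-finite. Then $R\Gamma(U,u^*K)$ is pseudo-coherent over $A[t_1,\dots,t_n]$, where $t_i$ acts by $b_i$.*

*Proof.* Let $f':X'=X\times_A\mathbb A_A^n\to\mathbb A^n_A$ be the base change of $f$, and let $K'$ be the pullback of $K$. By Lemma 2.1(2), $K'$ is $f'$-finite. The projection formula gives an $A[t]$-linear isomorphism
$$R\Gamma(U,u^*K)\simeq R\Gamma(X',K'\otimes\gamma_*\mathcal O_U).$$
The right side is pseudo-coherent because $\gamma_*\mathcal O_U$ is compact. ∎

**Proof of Theorem 2.** The implication (a)⇒(b) is (F5). The implications (c)⇒(b)⇒(d) are trivial.

*(d)⇒(a).* Condition (a) is smooth-local on $Y$. By Lemma 2.1(2) we may assume $Y=\operatorname{Spec}A$. By Corollary 3.4, $f$ is universally closed and has finite diagonal.

Choose a smooth surjection $u:U=\operatorname{Spec}B\to X$. Lemma 4.2 with $K=\mathcal O_X$ shows that $B$ is a pseudo-coherent $A[t]$-module. In particular it is a finite $A[t]$-module, so it is a finitely generated $A$-algebra.

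Enlarge the list $(b_i)$ so that $A[t]\to B$ is surjective, and apply Lemma 4.2 again. It shows that $A\to B$ is pseudo-coherent. So $f$ is pseudo-coherent and of finite type. Being also separated and universally closed, it is proper.

*(a)⇒(c).* The inclusion $\subseteq$ is (b). Conversely, let $K$ be $f$-finite. Pseudo-coherence of $K$ is smooth-local, so by Lemma 2.1(2) we may assume $Y=\operatorname{Spec}A$. The diagonal of $f$ is proper and quasi-finite, hence finite.

Choose $u$ and $(b_i)$ as above, with $A[t]\to B$ surjective. By Lemma 4.2, both $B$ and $R\Gamma(U,u^*K)$ are pseudo-coherent over $A[t]$. It follows that $R\Gamma(U,u^*K)$ is pseudo-coherent over $B$ [St, 064Z]. So $K\in D_{pc}(X)$. ∎

**Proof of Corollary 3.** As in Lemma 2.1(2), $G$ remains a compact generator and $f_*G$ is compatible with flat base change to an affine scheme. So for the first assertion we may assume $Y=\operatorname{Spec}A$.

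Suppose $f_*G$ is perfect. Then $f$ is proper by Theorem 2. Keep the notation above, with $u$ and $A[t]\to B$ surjective. The functor $f'_*$ sends a compact generator to a perfect complex, so it does the same for every compact object. Hence $B=f'_*\gamma_*\mathcal O_U$ is perfect over $A[t]$, and $f$ is perfect.

Conversely, suppose $f$ is proper and perfect. Then $f_*G$ is pseudo-coherent. For $A$-modules $L$ we have $f_*G\otimes L\simeq f_*(G\otimes f^*L)$. These complexes are uniformly bounded below, because $G$ is perfect and $f$ has finite Tor-dimension. So $f_*G$ has finite Tor-amplitude, and is therefore perfect.

The last assertion follows from (F1) and [Ne, Thm. 5.1]. The latter says that an exact left adjoint on a compactly generated triangulated category preserves compact objects if and only if its right adjoint preserves sums. ∎

## 5. Stabilizers: proof of Theorem 4

In both parts, the "if" direction follows from Theorem 2, since compact and perfect objects agree on a tame QF stack. We prove the converses.

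**Part (1).** Suppose $f_*$ preserves pseudo-coherence. We first show that there is an integer $d$ such that
$$H^i(X,E)=0\quad\text{for all } i>d \text{ and all pseudo-coherent } E\in D^{\le0}(X).$$
If not, choose for each $n\geq 0$ a pseudo-coherent $E_n\in D^{\le0}(X)$ and an integer $m_n\ge2n$ with $H^{m_n}(X,E_n)\ne0$. The sum $E=\bigoplus_nE_n[n]$ is pseudo-coherent, because only finitely many summands contribute above any given degree. So $R\Gamma(X,E)=R\Gamma(Y,f_*E)$ is bounded above. But it is nonzero in degree $m_n-n\ge n$ for every $n$, a contradiction.

By (F3), choose a triangle $Q\to\mathcal O_X\to C$ with $Q$ compact and $C\in D^{\le-d-1}(X)$. The complex $C$ is pseudo-coherent, so $\operatorname{Hom}(\mathcal O_X,C)=H^0(X,C)=0$. Thus $\mathcal O_X$ is a summand of $Q$, and $X$ is tame. Theorem 2 shows that $f$ is proper and pseudo-coherent.

**Part (2).** Suppose (S) holds. Taking $P=\mathcal O_X$ shows that $f_*$ preserves pseudo-coherence. By part (1), it suffices to prove that all stabilizers of $X$ are finite.

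Let $x$ be a closed point of $X$, and let $i:\mathcal G\to X$ be the reduced closed substack supported at $x$. It is a gerbe over a field $\kappa$ [LM, §11]. The map $\mathcal G\to Y$ factors through $\operatorname{Spec}\kappa\to Y$. The latter map is affine, and the direct image of its structure sheaf is the coherent sheaf $R^0f_*(i_*\mathcal O_{\mathcal G})$. So $\operatorname{Spec}\kappa\to Y$ is finite.

Choose a finite extension $k/\kappa$ with $\mathcal G_k\simeq BH$. Here $H$ is the stabilizer, an affine group scheme of finite type over $k$. Let $\xi$ be the composite
$$\operatorname{Spec}k\longrightarrow BH\longrightarrow X .$$
The first map is affine and the second is finite. The composite $f\xi$ is finite. So for every perfect $P$ the complex
$$f_*(\xi_*\mathcal O\otimes P)\simeq(f\xi)_*\xi^*P$$
is pseudo-coherent. By (S), the sheaf $\xi_*\mathcal O$ is coherent. Thus $\xi$ is finite. Then the $H$-torsor $\operatorname{Spec}k\to BH$ is finite, and so $H$ is finite.

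The dimension of stabilizers is upper semicontinuous. So the points with infinite stabilizer form a closed subset of $|X|$. This subset contains no closed point, and $X$ is noetherian, so it is empty. ∎

## 6. Two cohomology sheaves: proof of Theorem 5

**Proposition 6.1.** *Let $A$ be a noetherian ring, $Z$ a noetherian scheme, and $g:Z\to\mathbb P^N_A$ a morphism with affine fibres. Suppose that $H^0(Z,F)$ and $H^1(Z,F)$ are finite $A$-modules for every coherent $F$. Then $g$ is finite.*

*Proof.* The hypotheses pass to closed subschemes. By noetherian induction we may assume that $Z\neq\emptyset$ and that

$$\text{every closed subscheme } Z'\subsetneq Z \text{ is finite over } \mathbb P^N_A. \tag{$*$}$$

It suffices to show, for every coherent ideal $F\subset\mathcal O_Z$, that $R^0g_*F$ is coherent and $R^1g_*F=0$. Indeed, coherent ideals on open subschemes extend to $Z$. Serre's criterion then shows that $g$ is affine, and the case $F=\mathcal O_Z$ shows that it is finite.

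If $Z$ is not integral, there are nonzero ideals $I,J$ with $IJ=0$. Both $IF$ and $F/IF$ are then coherent sheaves on closed subschemes as in $(*)$, and the assertion follows. So assume $Z$ is integral. Then $F$ is torsion-free.

*Step 1: $R^0g_*F$ is coherent.* Put $F(n)=F\otimes g^*\mathcal O(n)$. Choose a homogeneous coordinate $x$ that does not vanish at the generic point of $Z$. We get an exact sequence
$$0\to F(-1)\xrightarrow{\,x\,}F\to F'\to0,$$
and $R^0g_*F'$ is coherent by $(*)$. Consider the graded $A[x_0,\dots,x_N]$-modules
$$\Gamma=\bigoplus_{n\ge0}H^0(Z,F(n)),\qquad\Gamma'=\bigoplus_{n\ge0}H^0(Z,F'(n)).$$
The module $\Gamma'$ is finitely generated, by Serre's finiteness theorem on $\mathbb P^N_A$. In positive degrees $\Gamma/x\Gamma$ embeds in $\Gamma'$. In degree zero it is the finite $A$-module $H^0(Z,F)$. So $\Gamma/x\Gamma$ is finitely generated. By the graded Nakayama lemma, so is $\Gamma$. Its associated sheaf is $R^0g_*F$, which is therefore coherent.

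*Step 2: properties of $R^1g_*F$.* Let $S\subset\mathbb P^N_A$ be the reduced closure of $g(Z)$. View $g$ as a dominant morphism to the integral scheme $S$, and put $\mathcal M=R^1g_*F$. The Leray spectral sequence gives an exact sequence
$$H^1(Z,F)\to H^0(S,\mathcal M)\to H^2(S,R^0g_*F).$$
By the hypothesis and Step 1, $H^0(S,\mathcal M)$ is a finite $A$-module.

Let $\operatorname{Spec}R\subset S$ be a nonempty affine open, and put $M=\mathcal M(\operatorname{Spec}R)$. Write ${}_tM$ for the kernel of multiplication by $t\in R$. We have the following two properties.

- (i) For every nonzero $t\in R$, we have $tM=M$, and ${}_tM$ is finitely generated.
- (ii) There is a nonzero $s\in R$ with $M[1/s]=0$.

For (i), use the sequence $0\to F\xrightarrow{t}F\to F/tF\to0$ on $g^{-1}(\operatorname{Spec}R)$. The zero scheme of $t$ is finite over $R$, by $(*)$ applied to its schematic closure in $Z$. So $F/tF$ has finitely generated $H^0$ and vanishing $H^1$. The long exact sequence gives (i).

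For (ii), the generic fibre of $g$ is affine. By a limit argument [St, 01Z6], $g$ is affine over some nonempty open subset of $S$. The sheaf $\mathcal M$ vanishes there.

*Step 3: the support of $M$ is a finite set of maximal ideals.* By (i) and (ii), the modules ${}_{s^m}M$ for $m\ge1$ are finitely generated and have the same support $\Sigma$ as $M$. In particular $\Sigma$ is closed.

Suppose $\dim\Sigma>0$. Then some maximal ideal $\mathfrak m\in\Sigma$ is not minimal in $\Sigma$. By prime avoidance, choose $t\in\mathfrak m$ outside all minimal primes of $\Sigma$. Let $\mathfrak q$ be minimal in $\Sigma\cap V(t)$.

By (i) and (ii), there is $m\ge1$ such that $s^m$ kills ${}_tM$. Put $L={}_{s^m}M$. Apply the snake lemma to multiplication by $t$ on the exact sequence
$$0\to L\to M\xrightarrow{s^m}M\to0 .$$
Since $M/tM=0$, we obtain an exact sequence
$$0\to{}_tL\to{}_tM\xrightarrow{\,0\,}{}_tM\to L/tL\to0 .$$
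So ${}_tL\simeq L/tL$.

On the other hand, $L_{\mathfrak q}$ is a finitely generated module of dimension one, and $L_{\mathfrak q}/tL_{\mathfrak q}$ has finite length. Therefore
$$\operatorname{length}(L_{\mathfrak q}/tL_{\mathfrak q})-\operatorname{length}({}_tL_{\mathfrak q})>0 .$$
To see this, divide $L_{\mathfrak q}$ by its largest submodule of finite length. This does not change the difference, and the quotient is a nonzero module on which $t$ is injective. Nakayama's lemma gives the inequality. It contradicts ${}_tL\simeq L/tL$, and Step 3 follows.

*Step 4: $\mathcal M=0$.* By Step 3, $\mathcal M$ is supported on finitely many closed points of $S$. So it is the direct sum of its stalks, and $M$ is a direct summand of the finite $A$-module $H^0(S,\mathcal M)$. By (ii), a power of $s$ kills $M$. By (i), $sM=M$. Hence $M=0$. ∎

**Proof of Theorem 5.** The "only if" direction is (F5). For the converse, coherent sheaves extend from open substacks [LM, 15.5], so we may assume $Y=\operatorname{Spec}A$.

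Take $Z$, $q$ and $g$ as in Lemma 3.1. Since $q$ is proper, $Z$ is noetherian and the functors $R^jq_*$ preserve coherence. By the Leray spectral sequence, $H^0(Z,F)$ and $H^1(Z,F)$ are finite over $A$ for every coherent $F$. So $g$ is finite by Proposition 6.1. By Lemma 3.2, $f$ is universally closed and has finite diagonal.

It remains to show that $f$ is of finite type. Choose a smooth surjection $U=\operatorname{Spec}B\to X$ and a finite map $\gamma:U\to X\times_A\mathbb A^n_A$ as in Lemma 4.1. The scheme $Z_U=Z\times_XU$ is finite over $Z\times_A\mathbb A_A^n$, so it is proper over $A[t]$. Hence $H^0(Z_U,\mathcal O)$ is a finite $A[t]$-module.

Let $I$ be the kernel of $B\to H^0(Z_U,\mathcal O)$. Then $B/I$ is finite over $A[t]$. Since $Z_U\to U$ is surjective and $B$ is noetherian, $I$ is nilpotent. Each $I^j/I^{j+1}$ is finite over $B/I$. So $B$ is finite over $A[t]$, and $f$ is of finite type. ∎

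## 7. Sharpness

**Example 7.1 ($R^1$ is needed in Theorem 5, even to get finite type).** Let $R$ be a one-dimensional noetherian local domain whose normalization $R'$ is not finite over $R$. Such rings were constructed by Akizuki. By the Krull–Akizuki theorem, $R'$ is noetherian, and $R'/aR'$ has finite length over $R$ for every nonzero $a\in R$.

Glue $\operatorname{Spec}R$ and $\operatorname{Spec}R'$ along their common open generic point. The result is a noetherian $R$-scheme $X$ that is neither separated nor of finite type. For coherent $F$, the kernel of $H^0(X,F)\to F(\operatorname{Spec}R)$ is the torsion submodule of $F(\operatorname{Spec}R')$, which has finite length over $R$. So $H^0(X,F)$ is always a finite $R$-module.

**Example 7.2 (the diagonal must be separated in Theorems 2, 4(1) and 5).** Let $H$ be the affine line with doubled origin, viewed as an étale group scheme over $\mathbb A^1_{\mathbb Q}$. It is a quotient of the constant group $\mathbb Z/2$.

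For $f:BH\to\mathbb A^1_{\mathbb Q}$, the pushforward of étale $\mathcal O$-modules takes $\mathbb Z/2$-invariants. This functor is exact and preserves coherence. So $f_*$ preserves pseudo-coherent complexes. The diagonal of $f$ is quasi-finite but not separated, so $f$ is not proper.

**Example 7.3 (quasi-properness cannot replace (S) in Theorem 4(2)).** For $f:B\mathbb G_m\to\operatorname{Spec}k$, the functor $f_*$ takes the weight zero part. It preserves pseudo-coherence, but $f$ is not separated.

**Example 7.4 (the stabilizers must be affine in Theorem 4(2)).** Let $H$ be the universal vector extension of an elliptic curve over a field $k$ of characteristic zero. Then $R\Gamma(H,\mathcal O_H)=k$ [La, §2.4]. Consider the maps
$$\operatorname{Spec}k\xrightarrow{p}BH\xrightarrow{f}\operatorname{Spec}k .$$
Flat base change gives $p_*\mathcal O=\mathcal O_{BH}$, so $p^*$ is fully faithful by the projection formula. Since $p^*f^*=\mathrm{id}$, the functor $p^*$ is an equivalence and $f_*\simeq p^*$. Thus (S) holds. But $H$ is not proper, so $f$ is not separated.
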